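# The truncation error of GI/G/1-type Markov chains under first moments only

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuyama, Katsumata and Kimura found the level-wise asymptotics of the error made by truncating an M/G/1-type Markov chain at level $N$. They assumed finite second moments and subexponential tails, and left the total-variation and geometric asymptotics open. We prove an asymptotic expansion of the error in total variation for the larger class of GI/G/1-type chains, with no tail assumption beyond finite first moments. It gives their level-wise formula for all long-tailed stationary laws, uniformly in the level and with a remainder bound. It also gives the exact total-variation asymptotics and, for aperiodic chains, the geometric formulas.

## 1. Introduction

### 1.1 Setting

The states are pairs $(k,i)$ of a level $k\ge0$ and a phase $i$. The phase lies in a finite set $\mathcal M_0$ if $k=0$, and in a finite set $\mathcal M\ni1$ if $k\ge1$. The transition matrix $P$ has blocks
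$$P(0,\ell)=B(\ell)\quad(\ell\ge0),\qquad P(k,0)=B(-k),\quad P(k,\ell)=A(\ell-k)\quad(k,\ell\ge1).$$
This is a *GI/G/1-type* chain. It is of *M/G/1 type* if $A(k)=0$ for $k\le-2$.

Let $\mathbf e$ be a column of ones, and let $\|\cdot\|$ be the sum of the absolute values of all entries. Our only standing assumption is the usual stability condition.

**(H)** $P$ and $A=\sum_{k\in\mathbb Z}A(k)$ are stochastic and irreducible. The sums $\sum_k|k|A(k)$ and $\sum_{k\ge1}kB(k)$ are finite. The drift $\sigma=\varpi\sum_kkA(k)\mathbf e$ is negative, where $\varpi$ is the stationary law of $A$.

Let $\pi=(\pi(0),\pi(1),\dots)$ be the stationary law of $P$, and put
$$\bar\pi(N)=\sum_{k>N}\pi(k),\qquad t_N=\bar\pi(N)\mathbf e .$$
The *finite-level chain* $P^{(N)}$ lives on levels $0,\dots,N$. It redirects each transition into $(\ell,j)$ with $\ell>N$ to $(N,j)$. For large $N$ it has a unique stationary law $\pi^{(N)}$, which we extend by zeros.

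A positive sequence $x_n$ is *long-tailed* if $x_{n+1}/x_n\to1$. The letters $c,C$ denote positive constants that depend only on $P$.

### 1.2 Previous results

The best previous result I know on the exact size of $\pi^{(N)}-\pi$ is the main theorem of Masuyama, Katsumata and Kimura [1], which I quote from the arXiv version. In addition to (H), it assumes that:

1. the chain is of M/G/1 type;
2. $\sum_{k\ge1}k^2A(k)$ and $\sum_{k\ge1}k^2B(k)$ are finite;
3. for some subexponential distribution $F$, the vectors $\bar F(n)^{-1}\sum_{k>n}(k-n)A(k)\mathbf e$ and $\bar F(n)^{-1}\sum_{k>n}(k-n)B(k)\mathbf e$ have limits $c_A,c_B$, not both zero.

The conclusion is that, for each fixed $k$,
$$\frac{\pi^{(N)}(k)-\pi(k)}{t_N}\longrightarrow\pi(k).\tag{1}$$
Under (H) and conditions 1 and 3, one has $t_N\sim|\sigma|^{-1}(\pi(0)c_B+\bar\pi(0)c_A)\bar F(N)$ by [2, Theorem 3.1]. So (1) can equally be normalised by $\bar F(N)$. The paper [1] ends with two open problems: to find geometric convergence formulas, and to find the asymptotics of $\|\pi^{(N)}-\pi\|$.

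Upper bounds on $\|\pi^{(N)}-\pi\|$ under drift conditions are given in [3]. The smallest possible error of a law on levels $\le N$ is $2t_N$, attained by the censored chain [4]. For M/G/1-type chains, Bu and Zhao [5] recently proved convergence of the truncation considered here and constructed a different, asymptotically optimal one. Ouchi and Masuyama [6] study convergence rates for another approximation, which caps the jumps rather than the level. Loss asymptotics have been obtained separately for light tails [7, 8, 9] and subexponential tails [10, 11].

### 1.3 Notation

The *free walk* $Z_n=(S_n,J_n)$ on $\mathbb Z\times\mathcal M$ has the kernel $Q$ with blocks $Q(k,\ell)=A(\ell-k)$. Write $\xi=S_1-S_0$, and write $\mathbb P_i$ for its law from $(0,i)$.

Its levels at successive visits to phase $j$ form an ordinary random walk, the *$j$-walk*. The steps of this walk are integrable, with mean $\sigma/\varpi_j$. The *period* $d$ is the greatest common divisor of the possible steps of the $1$-walk. We call the chain *aperiodic* if $d=1$.

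For $a\ge0$ let $q(a)$ be the column vector with $q_i(a)=\mathbb P_i(S_n<-a\text{ for all }n\ge1)$.

Put $\nabla g(k)=g(k)-g(k-1)$. Let $D_N(k)$, $k\in\mathbb Z$, be the unique bounded sequence of row vectors (Lemma 5) with
$$D_N(k)=\bar\pi(k)\quad(k\ge N),\qquad D_N(k)=\sum_{\ell\in\mathbb Z}D_N(\ell)A(k-\ell)\quad(k<N).\tag{2}$$
Define
$$\nu_N=\nabla D_N,\qquad \varepsilon_N=D_N(0)\mathbf e,\qquad b_N=\sum_{k=1}^N\|\nu_N(k)\|.$$
Let $\nu_N^+$ be the signed measure on the state space that equals $\nu_N$ on levels $\ge1$ and vanishes on level $0$. Since $\nu_N(k)=-\pi(k)$ for $k>N$, we have $\|\nu_N^+\|=t_N+b_N$.

The remainders are measured by
$$\phi_N=\sum_{\ell>N}\sum_i\pi(\ell,i)\,\mathbb E_i(N+1-\ell-\xi)^+,\qquad \delta_N=\frac1N\Big(1+\sum_i\mathbb E_i\big[\xi^+(\xi^+\wedge N)\big]\Big).$$
Clearly $\phi_N\le Ct_N$. Dominated convergence gives $\delta_N\to0$, and $\delta_N=O(1/N)$ if $\sum_{k\ge1}k^2A(k)$ is finite.

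For M/G/1-type chains these objects are explicit:
$$D_N(k)=\bar\pi(N)R^{N-k}\quad(k\le N),\qquad \phi_N=\pi(N+1)A(-1)\mathbf e,\tag{3}$$
where $R$ is the minimal nonnegative solution of $R=\sum_{n\ge0}R^nA(n-1)$.

Finally, the *loss rate* is $L_N=\sum_{k\le N}\sum_{\ell>N}(\ell-N)\pi^{(N)}(k)P(k,\ell)\mathbf e$.

### 1.4 New results

**Theorem 1 (arbitrary tails).** Assume (H). The following hold as $N\to\infty$.

**(a)** $\big\|(1-\varepsilon_N)\pi^{(N)}-\pi-\nu_N^+\big\|\le C\delta_N(b_N+\phi_N)$.

**(b)** $\|\pi^{(N)}-\pi\|\sim\varepsilon_N+t_N+b_N$.

**(c)** $|\varepsilon_N-t_N|\le C\phi_N$, and
$$\max_{0\le k\le N}\Big\|\pi^{(N)}(k)-\frac{\pi(k)}{1-t_N}\Big\|\le C\phi_N .$$

**(d)** If $d=1$, then $b_N\le C\phi_N$, and the maximum in (c) may be replaced by the sum over $0\le k\le N$. Moreover $ct_N\le\varepsilon_N\le Ct_N$, and for each fixed $k$,
$$\frac{\pi^{(N)}(k)-\pi(k)}{\varepsilon_N}\to\pi(k),\qquad L_N\sim|\sigma|\varepsilon_N\sim\sum_{a\ge0}\bar\pi(N+a)q(a).$$

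For the next theorem, put
$$f(k)=\|A(k)\|+\|B(k)\|\quad(k\ge1),\qquad \bar f(n)=\sum_{k>n}f(k),\qquad \Lambda(n)=\sum_{k\ge n}\bar f(k).$$

**Theorem 2 (heavy tails).** Assume (H).

**(a)** If $\Lambda$ is long-tailed, so is $(t_N)$.

**(b)** If $(t_N)$ is long-tailed, then for every period $d$,
$$\sup_{k\ge0}\Big\|\frac{\pi^{(N)}(k)-\pi(k)}{t_N}-\pi(k)\Big\|\to0,\qquad \|\pi^{(N)}-\pi\|\sim2t_N+b_N .$$
If also $d=1$, then $\|\pi^{(N)}-\pi\|\sim2t_N$, so the truncation is asymptotically optimal.

**(c)** Every value in $[2,\infty]$ is the limit of $\|\pi^{(N)}-\pi\|/t_N$ for some chain with $d=2$ that satisfies all the hypotheses of [1].

Condition 3 implies that $\Lambda$ is long-tailed. Theorem 2 therefore contains the main theorem of [1]. It removes conditions 1 and 2, and it needs neither subexponentiality nor proportional tails in the different phases.

**Theorem 3 (light tails).** Assume (H) and $d=1$.

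**(a)** Suppose that $\bar\pi(N)/t_N\to\mu$ and $t_{N+1}/t_N\to\gamma$. Let $D_\infty$ be the bounded solution of (2) for $N=0$, with $\gamma^k\mu$ in place of $\bar\pi(k)$ and $0^0=1$. Then
$$\kappa=\frac1{|\sigma|}\sum_{a\ge0}\gamma^a\mu q(a)>0,\qquad \beta=\sum_{k\le0}\|\nabla D_\infty(k)\|<\infty,$$
and for each fixed $k$,
$$\frac{\pi^{(N)}(k)-\pi(k)}{t_N}\to\kappa\,\pi(k),\qquad \frac{\|\pi^{(N)}-\pi\|}{t_N}\to1+\kappa+\beta .$$

**(b)** Suppose that for some $\theta>1$ the sums $\sum_{k\ge1}k\theta^kA(k)$ and $\sum_{k\ge1}\theta^kB(k)$ are finite, and $\hat A=\sum_k\theta^kA(k)$ has spectral radius $1$. Then $t_N\sim c_\theta\theta^{-N}$ with $c_\theta>0$. Part (a) applies with $\gamma=1/\theta$ and with $\mu$ the left Perron probability vector of $\hat A$.

For M/G/1-type chains, $\kappa=\mu q(0)/|\sigma|$ and $\beta=\sum_{n\ge0}\|\mu R^n(I-R)\|$.

Theorem 1(b) answers the total-variation problem of [1] in all cases. Theorem 3 answers the geometric problem for aperiodic chains. When $d>1$ and $(t_N)$ is not long-tailed, we do not identify a level-wise limit, although Theorem 1(a)–(c) still holds.

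**Method.** We show that $\pi+\nu_N^+$ is invariant for $P^{(N)}$ except for a small defect created at the lower boundary. Passing to tail sums, which turns the upper barrier into the boundary condition in (2), is the idea of Siegmund duality [12]. As in [1], a Poisson equation converts the defect into an error bound. The use of Wiener's lemma in Lemma 4 goes back to Erdős, Feller and Pollard [13].

## 2. Preliminary lemmas

Let $W(m)_{ij}$ be the expected number of visits of the free walk to $(m,j)$ from $(0,i)$. For $y<N$, let $W_N(y,k)_{ij}$ be the expected number of visits to $(k,j)$ from $(y,i)$ before entering the levels $\ge N$. Let $s_i(y)$ be the probability of never entering the levels $\ge0$ from $(y,i)$.

Since the $j$-walk has negative mean,
$$\mathbb P_j(S_n<0\text{ for all }n\ge1\text{ with }J_n=j)>0.\tag{4}$$

**Lemma 4.** $W$ and $W_N$ are bounded by a constant. If $d=1$, then
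$$\sum_{k\in\mathbb Z}\|W_N(y,k)-W_N(y,k-1)\|\le C,\qquad \lim_{k\to-\infty}W_0(y,k)=\frac{s(y)\varpi}{|\sigma|}.$$

*Proof.* Boundedness follows from (4).

Let $d=1$. Let $p$ be the step law of the $1$-walk and put $U=\sum_{n\ge0}p^{*n}$. Then $U$ is bounded, and $U(+\infty)=0$ because the walk drifts to $-\infty$. Put
$$\zeta(k)=1_{k\ge0}-\sum_{m\le k}p(m).$$
Then $\zeta\in\ell^1(\mathbb Z)$, $\sum_k\zeta(k)=\sigma/\varpi_1$, and $\nabla\zeta=1_{\{0\}}-p$.

At points $z\ne1$ of the unit circle, the Fourier transform of $\zeta$ is $(1-\hat p(z))/(1-z)$. This is nonzero because $d=1$. The transform is also nonzero at $z=1$. By Wiener's lemma, $\zeta$ has a convolution inverse in $\ell^1$. Since $U$ is bounded and $(\nabla U)*\zeta=1_{\{0\}}$, this inverse is $\nabla U$. Thus $\nabla U\in\ell^1$ and $U(-\infty)=\varpi_1/|\sigma|$.

Splitting the path at its visits to phase $1$ gives $W=W^\circ+\eta*U*\chi$. Here $W^\circ$ counts visits before phase $1$ is first reached, $\eta$ is the law of the level at that time, and $\chi$ counts visits during one cycle from phase $1$. All three are summable, with $\sum\eta=\mathbf e$ and $\sum\chi=\varpi/\varpi_1$. Hence $\nabla W\in\ell^1$ and $W(-\infty)=\mathbf e\varpi/|\sigma|$.

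Finally, let $\Gamma_N(y,\cdot)$ be the defective entrance law into the levels $\ge N$. For all $k$,
$$W_N(y,k)=W(k-y)-\sum_{n\ge N}\Gamma_N(y,n)W(k-n).$$
Both claims follow. ∎

For a bounded sequence of row vectors $g(n)$, $n\ge N$, put
$$[g]_N=\sum_{n\ge N}\sum_i|g_i(n)|\,\mathbb P_i(\xi<N-n).$$
By (H), $[g]_N\le C\sup_{n\ge N}\|g(n)\|$.

**Lemma 5.** The sequence $g$ has a unique bounded extension $\mathcal E_Ng$ to $\mathbb Z$ such that $(\mathcal E_Ng)Q=\mathcal E_Ng$ on the levels $<N$. For $k<N$,
$$\mathcal E_Ng(k)=\sum_{n\ge N}\sum_{y<N}g(n)A(y-n)W_N(y,k).\tag{5}$$
Consequently $\|\mathcal E_Ng(k)\|\le C[g]_N$ for $k<N$. If $d=1$, then also
$$\sum_{k\le N}\|\nabla\mathcal E_Ng(k)\|\le\|g(N)\|+C[g]_N.\tag{6}$$

*Proof.* The time-reversed walk moves from $(k,j)$ to $(\ell,i)$ with probability $\varpi_iA_{ij}(k-\ell)/\varpi_j$. Its drift is $-\sigma>0$, so it enters the levels $\ge N$ almost surely.

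The required equation says that $(\mathcal E_Ng)_j(k)/\varpi_j$ is harmonic for this walk below level $N$. By optional stopping, the only bounded solution is the expected value of $g_i(n)/\varpi_i$ at the entrance state $(n,i)$. Reversing each path in this expectation gives (5). The bounds follow from (5) and Lemma 4. ∎

Thus $D_N=\mathcal E_N\bar\pi$, and $0\le\varepsilon_N\le Ct_N$.

For an M/G/1-type chain and $k<N$, uniqueness gives $D_N=\mathcal E_{k+1}D_N$. Then (5) reads $D_N(k)=D_N(k+1)R$ with $R=A(-1)W_0(-1,-1)$. This is Neuts' rate matrix for the mirror image of the free walk [14, Chapter 1], which proves (3).

Let $u(x)$ be the mean time for the finite-level chain to reach level $0$ from $x$, with $u=0$ on level $0$.

**Lemma 6.** The function $u(k,i)$ is nondecreasing in $k$, and $u(k,i)\le Ck$. For large $N$, the law $\pi^{(N)}$ is unique, and there is a matrix $H$ with $(I-P^{(N)})H=I-\mathbf e\pi^{(N)}$ such that, for all $x=(k,i)$ and $z$,
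$$\|H(x,\cdot)\|\le C(1+k),\qquad |H(x,z)+u(x)\pi^{(N)}(z)|\le C.\tag{7}$$

*Proof.* Until it reaches level $0$, the finite-level chain can be driven by the free walk through $X_{n+1}=\min(X_n+S_{n+1}-S_n,N)$. This recursion preserves the order of levels, so $u$ is monotone. It also gives $X_n-X_0\le S_n-S_0$.

The first strict descending ladder epoch of each $j$-walk has finite mean. By Wald's identity, the free walk therefore needs a finite mean time to descend by at least one level. Hence $u(k,i)\le Ck$.

It follows from (H) that the mean return time to level $0$ is at most $C$. By (4), the mean number of visits to any given state before level $0$ is next reached is also at most $C$.

Fix a state $o$ of level $0$. From each state of level $0$, choose a path to $o$ of positive $P$-probability. For large $N$ the truncation does not affect these paths. So $o$ is accessible from every state, and $\pi^{(N)}$ is unique. The same paths show that the mean number of visits to level $0$ before hitting $o$ is at most $C$.

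Let $G(x,z)$ be the mean number of visits to $z$ before hitting $o$, with $G(o,\cdot)=0$, and let $m=G\mathbf e$. The preceding bounds give $G(x,z)\le C$ and $0\le m-u\le C$. Thus $H=G-m\pi^{(N)}$ satisfies (7).

First-step analysis gives the Poisson equation in every row other than $o$. It then holds in row $o$ too, because $\pi^{(N)}$ annihilates both sides and $\pi^{(N)}(o)>0$. ∎

## 3. Proof of Theorem 1

Write $D=D_N$ and $\nu=\nu_N$.

### Step 1. $D$ is nearly constant below level $N$

Let $\omega_{\rm in}$ be the stationary flow from the levels $\le N$ into the levels $>N$, as a row vector indexed by the arrival phase. Let
$$\omega_{\rm out}=\sum_{\ell>N}\ \sum_{k=-\infty}^{N}\pi(\ell)A(k-\ell).$$
Stationarity gives $\bar\pi(N)=\omega_{\rm in}+\bar\pi(N)A-\omega_{\rm out}$. Hence $\omega_{\rm in}\mathbf e=\omega_{\rm out}\mathbf e\le\phi_N$, and $\|\bar\pi(N)(I-A)\|\le2\phi_N$.

Put $g(n)=\bar\pi(n)-t_N\varpi$ for $n\ge N$. We have $g(N)(I-A+\mathbf e\varpi)=\bar\pi(N)(I-A)$, and $I-A+\mathbf e\varpi$ is invertible. So $\|g(N)\|\le C\phi_N$. Since $g(n)=g(N)-\sum_{N<\ell\le n}\pi(\ell)$,
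$$[g]_N\le C\|g(N)\|+\sum_{\ell>N}\sum_i\pi(\ell,i)\,\mathbb E_i(N-\ell-\xi)^+\le C\phi_N .$$
The constant sequence $\varpi$ is $Q$-invariant, so $D-t_N\varpi=\mathcal E_Ng$. Lemma 5 now gives
$$\sup_{k\le N}\|D(k)-t_N\varpi\|\le C\phi_N,\qquad\text{and}\qquad b_N\le C\phi_N\ \text{ if }d=1.\tag{8}$$
In particular $|\varepsilon_N-t_N|\le C\phi_N$.

### Step 2. A mean-value inequality

We claim that
$$\sup_{k\le N/2}\|\nu(k)\|\le C\,\frac{b_N+\phi_N}{N}.\tag{9}$$

The sequence $\nu$ is bounded, and $\nu Q=\nu$ on the levels $<N$. By uniqueness in Lemma 5, $\nu=\mathcal E_\ell\nu$ for every $\ell\le N$. Therefore
$$\|\nu(k)\|\le C[\nu]_\ell\qquad(k\le N/2<\ell\le N).$$
Sum this over the at least $N/2$ values of $\ell$. In $\sum_\ell[\nu]_\ell$, the coefficient of $|\nu_i(n)|$ is at most $\mathbb E_i\xi^-$ when $n\le N$. When $n>N$ it is at most $\mathbb E_i(N-n-\xi)^+$, and there $|\nu_i(n)|=\pi(n,i)$. So $\sum_\ell[\nu]_\ell\le Cb_N+\phi_N$, which proves (9).

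### Step 3. The defect

The signed measure $\hat\pi=\pi+\nu^+$ is supported on the levels $\le N$ and has total mass $1-\varepsilon_N$. Put $\rho=\hat\pi P^{(N)}-\hat\pi$. By Lemma 6,
$$(1-\varepsilon_N)\pi^{(N)}-\pi-\nu^+=\rho H.\tag{10}$$

Since $\pi P=\pi$, the measure $\rho$ is obtained from $\nu^+P-\nu^+$ by moving all mass above level $N$ down to level $N$. For $n\ge1$,
$$(\nu^+P-\nu^+)(n)=(\nu Q-\nu)(n)-\sum_{k\le0}\nu(k)A(n-k).$$
Here $\nu Q-\nu=\nabla(DQ-D)$. The sequence $DQ-D$ vanishes on the levels $<N$, and it tends to $0$ at $+\infty$ by dominated convergence. So $\nu Q-\nu$ vanishes below level $N$, and its sum over the levels $\ge N$ telescopes to zero. It contributes nothing to $\rho$.

Thus, for every function $h$ on the levels $0,\dots,N$,
$$\rho h=\sum_{k\ge1}\nu(k)B(-k)h(0)-\sum_{k\le0}\nu(k)\sum_{n\ge1}A(n-k)h(n\wedge N).\tag{11}$$
These sums converge absolutely by (H).

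### Step 4. Proof of (a) and (b)

Stochasticity of $P$ gives $(B(-k)\mathbf e)_i=\mathbb P_i(\xi\le-k)$. So (11) implies
$$\sum_{n=0}^N(1+n)\|\rho(n)\|\le\sum_{k\ge1}\sum_i|\nu_i(k)|\,\mathbb P_i(\xi\le-k)+2\sum_{k\le0}\sum_i|\nu_i(k)|\,\mathbb E_i[(k+\xi)^+\wedge N].$$
Split the first sum on the right into three ranges.

- The range $k\le N/2$ contributes at most $C(b_N+\phi_N)/N$, by (9).
- The range $N/2<k\le N$ contributes at most $Cb_N/N$, by Markov's inequality.
- The range $k>N$ contributes at most $\phi_N/(N+1)$, because $\xi\le-k$ implies $N+1-k-\xi\ge N+1$.

For the second sum, use (9) and $\sum_{k\le0}[(k+\xi)^+\wedge N]\le\xi^+(\xi^+\wedge N)$. The total is at most $C\delta_N(b_N+\phi_N)$. With (7) and (10), this proves (a).

Since $\phi_N\le Ct_N$ and $\delta_N\to0$, part (a) gives, in norm,
$$(1-\varepsilon_N)(\pi^{(N)}-\pi)=\varepsilon_N\pi+\nu^++o(t_N+b_N).\tag{12}$$
For fixed $K$, the inequality $|x|+|y|-|x+y|\le2\min(|x|,|y|)$ gives
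$$0\le\varepsilon_N+t_N+b_N-\|\varepsilon_N\pi+\nu^+\|\le2\sum_{k=1}^K\|\nu(k)\|+2\varepsilon_Nt_K .$$
The sum on the right is $o(t_N+b_N)$ by (9). Divide by $\varepsilon_N+t_N+b_N$, let $N\to\infty$, and then let $K\to\infty$. This proves (b).

### Step 5. Proof of (c)

By (8), $\|\nu(k)\|\le C\phi_N$ for all $k\le N$. Together with (11) and the bound above for the range $k>N$, this gives $\|\rho\|\le C\phi_N$.

Next, (11) gives
$$\rho u=-\sum_{k\le0}\nu(k)w(k),\qquad w(k)=\sum_{n\ge1}A(n-k)u(n\wedge N).$$
By Lemma 6, $w$ is nondecreasing in $k$, and $0\le w_i(k)\le C\,\mathbb E_i(k+\xi)^+$. Thus $w(-\infty)=0$ and $\|w(0)\|\le C$. Summation by parts, with $D^\circ=D-t_N\varpi$, yields
$$\sum_{k\le0}\nu(k)w(k)=D^\circ(0)w(0)-\sum_{k\le0}D^\circ(k-1)\nabla w(k).$$
Since $\nabla w\ge0$, (8) gives $|\rho u|\le C\phi_N$.

The second bound in (7) now shows that every entry of $\rho H$ is $O(\phi_N)$. Insert this in (10), and use $\|\nu(k)\|\le C\phi_N$ and $|\varepsilon_N-t_N|\le C\phi_N$. This proves (c).

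### Step 6. Proof of (d)

Let $d=1$. The bound $b_N\le C\phi_N$ is in (8). Combined with (a), it gives the summed form of (c).

*The size of $\varepsilon_N$.* By (5) and translation invariance,
$$\varepsilon_N=\sum_{a\ge0}\sum_{y<0}\bar\pi(N+a)A(y-a)W_0(y,-N)\mathbf e .$$
We have $\|\bar\pi(N+a)\|\le t_N$ and $\sum_{a\ge0}\sum_{y<0}\|A(y-a)\|<\infty$. Also $\sum_{y<0}A(y-a)s(y)=q(a)$. Lemma 4 and dominated convergence give
$$\varepsilon_N=\frac1{|\sigma|}\sum_{a\ge0}\bar\pi(N+a)q(a)+o(t_N).\tag{13}$$

The free walk from $(0,i)$ almost surely attains its maximum level for a last time. Hence some finite path of positive probability leads from $(0,i)$ to a state $(a,j)$ with $a\ge0$ and $q_j(0)>0$. For large $\ell$, the translate of this path by $\ell$ stays above level $0$. Stationarity then gives $\pi(\ell+a,j)\ge c\pi(\ell,i)$.

Summing over $\ell>N$ and over $i$, we get $\bar\pi(N)q(0)\ge ct_N$. So $\varepsilon_N\ge ct_N$ for large $N$, and (13) is an asymptotic equivalence. The level-wise limit now follows from (9) and (12).

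*The loss rate.* Choose a column vector $\alpha$ with $(I-A)\alpha=\sum_kkA(k)\mathbf e-\sigma\mathbf e$. Put $v(k,i)=k+\alpha_i$ for $k\ge1$, and $v=0$ on level $0$. Let $r=Pv-v-\sigma\mathbf e$. For $k\ge1$,
$$r(k,i)=-\mathbb E_i[k+\xi+\alpha_{J_1};\ \xi\le-k].$$
So $r$ is bounded and tends to $0$ as $k\to\infty$.

The one-step increment of $v$ is integrable under $\pi$. Apply stationarity to $v\wedge K$ and let $K\to\infty$. Dominated convergence gives $\pi(Pv-v)=0$, that is, $\pi r=|\sigma|$. Therefore
$$L_N=\pi^{(N)}(P-P^{(N)})v=\pi^{(N)}(Pv-v)=(\pi^{(N)}-\pi)r .$$
We have $\nu^+r=o(t_N)$, by (9), the bound $\|\nu^+\|\le Ct_N$, and the decay of $r$. So (12) gives $L_N\sim|\sigma|\varepsilon_N$. ∎

## 4. Proof of Theorem 2

### 4.1 A Liouville property

We use the Choquet–Deny theorem [15] in the following form. Let $p$ be a probability law on $\mathbb Z$ whose support generates $\mathbb Z$ as a group. Then every nonnegative solution of $h(k)=\sum_mp(m)h(k+m)$ is a mixture of the functions $z^k$ with $z>0$ and $\sum_mp(m)z^m=1$. If $p$ has negative mean, these roots are $z=1$ and at most one root $z>1$.

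**Lemma 7.** Suppose that $h\ge0$ and $Qh=h$ on $\mathbb Z\times\mathcal M$, and that $h(k,i)\le\exp(o(k))$ as $k\to+\infty$. Then $h$ is bounded.

*Proof.* Let $\tau_j^n$ be the $n$-th positive time at which the phase is $j$. Put $K_jg(x)=\mathbb E_xg(Z_{\tau_j^1})$. Since $h(Z_n)$ is a nonnegative martingale, $K_jh\le h$. So $K_j^nh$ decreases to a function $h_j\le h$, and $K_jh_j=h_j$ by dominated convergence.

In particular, $h_j(\cdot,j)$ is harmonic for the $j$-walk. Apply the Choquet–Deny theorem on each of the finitely many cosets of the group generated by its steps. The growth condition excludes the root $z>1$, so $h_j(\cdot,j)$ is bounded. Hence $h_j=K_jh_j$ is bounded.

The stopping time $\min_j\tau_j^n$ is at most $n|\mathcal M|$. Optional stopping at this time gives $h\le\sum_jK_j^nh$. Letting $n\to\infty$, we get $h\le\sum_jh_j$. ∎

### 4.2 Proof of (a)

Kill the free walk at the time $\tau$ when it enters the levels $\le0$. For $k\ge1$, define:

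- $p_N(k,i)$, the probability of reaching a level $\ge N$ before $\tau$, starting from $(k,i)$;
- $V_N(k,i)$, the mean time spent above level $N$ before $\tau$, starting from $(k,i)$.

Set $p_N=0$ on the levels $\le0$, and put $p_N^*(k)=\max_ip_N(k,i)$. Both $p_N$ and $p_N^*$ are nondecreasing in $k$. We show that $p_N/t_N\to0$ by a compactness argument.

**An a priori bound.** Start from $(k,j)$, and let $Y$ be the maximum level before $\tau$. By translation, $\mathbb P(Y\ge N+a)\ge p_N(k-a,j)$ for $a\ge1$. Since the walk must come down from $Y$,
$$(Y-N)^+\le\sum_{n<\tau}1_{S_n>N}\,(S_{n+1}-S_n)^-.$$
Taking expectations gives $\sum_{\ell<k}p_N(\ell,j)\le CV_N(k,j)$.

Connect each ordered pair of phases by a fixed path of the free walk. Choose $k_0\ge0$ so that none of these paths descends by more than $k_0$. Then $p_N(\ell+k_0,j)\ge cp_N^*(\ell)$, and hence
$$\sum_{1\le\ell<k-k_0}p_N^*(\ell)\le CV_N(k,j).\tag{14}$$

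The cycle formula for excursions from level $0$ gives $t_N=\sum_{k\ge1}\pi(0)B(k)V_N(k)$, and $\pi(0)$ has positive entries. Each state $(1,i)$ is visited with positive probability during such an excursion. So
$$\sum_{k\ge1}\big(A(k)V_N(k+1)\big)_i\le V_N(1,i)\le Ct_N .$$
Combining these two facts with (14), we obtain
$$\sum_{\ell\ge1}\bar f(\ell+k_0)\,p_N^*(\ell)\le Ct_N.\tag{15}$$
By monotonicity, it follows that $p_N^*(k)\le Ct_N/\Lambda(k+k_0)$.

**Uniform integrability.** We use an elementary comparison. Let $m_1,m_2$ be nonnegative sequences with $\sum_{\ell\ge n}m_1(\ell)\le\eta\sum_{\ell\ge n}m_2(\ell)$ for all $n\ge1$. Then $\sum m_1g\le\eta\sum m_2g$ for every nonnegative nondecreasing $g$ on $\{1,2,\dots\}$.

Fix $x\ge0$. Take $m_1(\ell)=f(\ell-x)1_{\ell>x+K}$ and $m_2(\ell)=\bar f(\ell+k_0)$. Their tail sums are $\bar f(\max(K,n-x-1))$ and $\Lambda(n+k_0)$. So (15) gives
$$\sum_{k>K}f(k)\frac{p_N^*(x+k)}{t_N}\le C\sup_{n\ge K}\frac{\bar f(n)}{\Lambda(n+x+k_0+1)}.\tag{16}$$
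The right side does not depend on $N$. It tends to $0$ as $K\to\infty$, because $\bar f(n)=\Lambda(n)-\Lambda(n+1)$ and $\Lambda$ is long-tailed.

**Passing to the limit.** Every subsequence of $p_N/t_N$ has a further subsequence that converges pointwise. Let $h$ be such a limit, and put $h^*(k)=\max_ih(k,i)$. Then $h$ is nonnegative, nondecreasing in the level, and zero on the levels $\le0$. Also $h^*(k)\le C/\Lambda(k+k_0)=\exp(o(k))$.

We have $p_N=Qp_N$ on the levels $1,\dots,N-1$. By (16) we may pass to the limit, so $h=Qh$ on the levels $\ge1$.

The function $r=Qh-h$ is therefore nonnegative and supported on the levels $\le0$. Since $\Lambda(n-1)\le C\Lambda(n+k_0)$, the comparison above, (15) and Fatou's lemma give
$$\sum_{k,i}r(k,i)\le\sum_{\ell\ge1}\bar f(\ell-1)h^*(\ell)\le C\sum_{\ell\ge1}\bar f(\ell+k_0)h^*(\ell)<\infty .$$
By Lemma 4, $\sum_{n\ge0}Q^nr$ is bounded. The function $h+\sum_{n\ge0}Q^nr$ then satisfies the hypotheses of Lemma 7, so $h$ is bounded. Since $\tau<\infty$ almost surely, optional stopping gives $h=0$.

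Thus $p_N/t_N\to0$ pointwise. The cycle formula and the boundedness of $W$ give
$$\pi(N)\mathbf e\le C\sum_{k\ge1}f(k)p_N^*(k).$$
By (16) with $x=0$, the right side is $o(t_N)$. As $t_{N-1}=t_N+\pi(N)\mathbf e$, this proves (a).

### 4.3 Proof of (b)

For every $K$,
$$\phi_N\le C(t_N-t_{N+K})+t_N\max_i\mathbb E_i(\xi^--K)^+ .$$
If $(t_N)$ is long-tailed, it follows that $\phi_N=o(t_N)$.

Theorem 1(c) now gives the level-wise limit uniformly in $k\le N$, and also $\varepsilon_N\sim t_N$. For $k>N$ we have $\pi^{(N)}(k)=0$, and $\|\pi(k)\|/t_N\le1-t_k/t_{k-1}$, which tends to $0$ uniformly. The total-variation statements follow from Theorem 1(b) and (d).

### 4.4 Proof of (c)

Let $\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\lambda=(p,1-p)$, where $0<p<1$. Let $(y_k)_{k\ge1}$ be strictly decreasing, convex, summable and long-tailed, with $y_1=1$. Give level $0$ a single state, and set
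$$A(-1)=\Sigma,\qquad B(-1)=\mathbf e,\qquad B(k)=(y_k-y_{k+1})\lambda\Sigma^k\quad(k\ge1).$$
All other blocks are zero. Then (H) holds, $d=2$, $R=\Sigma$, and $\pi(k)=\pi(0)y_k\lambda\Sigma^k$ for $k\ge1$.

By (3), for $k\le N$,
$$\|\nu_N(k)\|=2|2p-1|\,\pi(0)\,a_N,\qquad a_N=\sum_{n\ge1}(-1)^{n-1}y_{N+n}.$$
Convexity makes $a_N$ nonincreasing, and $a_N+a_{N+1}=y_{N+1}$. So $y_{N+1}/2\le a_N\le y_N/2$, and
$$b_N\sim|2p-1|\,\pi(0)\,Ny_N$$
when $p\ne1/2$. When $p=1/2$ we have $b_N=0$.

Take $y_k=k^{-\alpha-1}$ with $\alpha>1$. Then $t_N\sim\pi(0)Ny_N/\alpha$, and part (b) gives
$$\|\pi^{(N)}-\pi\|/t_N\to2+|2p-1|\alpha .$$
These limits fill $[2,\infty)$.

Next take $y_k=\exp(1-\sqrt k)$ and $p\ne1/2$. Then $t_N\sim2\pi(0)\sqrt N\,y_N$, and the ratio tends to $\infty$.

Both families have finite second moments. Both satisfy condition 3 with $c_A=0$, since tails proportional to $N^{-\alpha}$ or to $\sqrt N\exp(-\sqrt N)$ are subexponential. ∎

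## 5. Proof of Theorem 3

**(a)** For $a\ge0$, put $g_N(a)=\bar\pi(N+a)/t_N$ and $g(a)=\gamma^a\mu$. Then $g_N\to g$ pointwise and boundedly, so $[g_N-g]_0\to0$. By (6), $\beta<\infty$ and
$$\frac{b_N}{t_N}=\sum_{-N<k\le0}\|\nabla\mathcal E_0g_N(k)\|\to\beta .$$
Since $\sum_aq_i(a)\le\mathbb E_i\xi^-$, (13) gives $\varepsilon_N/t_N\to\kappa$. This limit is positive by Theorem 1(d). Now apply Theorem 1(b) and (d).

**(b)** The tail asymptotics needed here are of classical Cramér type (compare [16]). We include a proof.

Choose positive vectors with $\mu\hat A=\mu$, $\hat Av=v$ and $\mu\mathbf e=\mu v=1$. Define a tilted walk by
$$A^\theta_{ij}(k)=\theta^kA_{ij}(k)v_j/v_i .$$
It has period $1$, stationary phase law $(\mu_jv_j)_j$, and integrable steps. Its drift $\sigma_\theta$ satisfies
$$\sigma_\theta\log\theta=\sum_{i,j,k}\mu_iv_iA^\theta_{ij}(k)\log\frac{A^\theta_{ij}(k)}{A_{ij}(k)}\ge0,$$
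since the right side is an average of relative entropies. Equality would force $A^\theta(k)=A(k)$ for all $k$, and hence $\sigma_\theta=\sigma<0$. So $\sigma_\theta>0$.

Let $W^\theta$ be the Green function of the tilted walk killed on the levels $\le0$. Let $s^\theta_i(m)$ be its probability of never being killed from $(m,i)$. The cycle formula gives
$$\theta^k\pi(k,j)v_j=\sum_{m\ge1}\sum_i(\pi(0)B(m))_i\,\theta^mv_i\,W^\theta(m,k)_{ij}.$$

Lemma 4 uses only the assumptions on the free walk, so it applies to the mirror image of the tilted walk. It shows that $W^\theta$ is bounded and that $W^\theta(m,k)_{ij}\to s_i^\theta(m)\mu_jv_j/\sigma_\theta$ as $k\to\infty$. By dominated convergence,
$$\theta^k\pi(k)\to c'\mu,\qquad c'=\frac1{\sigma_\theta}\sum_{m\ge1}\sum_i(\pi(0)B(m))_i\,\theta^mv_i\,s_i^\theta(m).$$

Since $\sigma_\theta>0$, states of high level have $s^\theta>0$. By irreducibility, such a state is reached from level $0$ by a path that does not return to level $0$. The first state of this path above level $0$ then also has $s^\theta>0$, so $c'>0$.

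Summing over $k>N$ gives $\theta^N\bar\pi(N)\to c'\mu/(\theta-1)$. This proves (b), with $c_\theta=c'/(\theta-1)$. ∎

## References

1. H. Masuyama, Y. Katsumata and T. Kimura, A subgeometric convergence formula for finite-level M/G/1-type Markov chains: via a block-decomposition-friendly solution to the Poisson equation of the deviation matrix, *Adv. Appl. Probab.* 56 (2024); arXiv:1809.03179.
2. H. Masuyama, A sufficient condition for the subexponential asymptotics of GI/G/1-type Markov chains with queueing applications, *Ann. Oper. Res.* 247 (2016); arXiv:1310.4590.
3. H. Masuyama, Error bounds for last-column-block-augmented truncations of block-structured Markov chains, *J. Oper. Res. Soc. Japan* 60 (2017).
4. Y. Q. Zhao and D. Liu, The censored Markov chain and the best augmentation, *J. Appl. Probab.* 33 (1996).
5. Q. Bu and Y. Q. Zhao, GTH algorithm, censored Markov chains, and RG-factorization in block-form, arXiv:2604.14347 (2026).
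6. K. Ouchi and H. Masuyama, three papers on the level-increment truncation approximation of M/G/1-type Markov chains, arXiv:2208.06134, arXiv:2209.00310 and arXiv:2302.11181.
7. A. Baiocchi, Analysis of the loss probability of the MAP/G/1/K queue, Part I: Asymptotic theory, *Stochastic Models* 10 (1994).
8. M. Miyazawa, Y. Sakuma and S. Yamaguchi, Asymptotic behaviors of the loss probability for a finite buffer queue with QBD structure, *Stochastic Models* 23 (2007).
9. S. Asmussen and M. Pihlsgård, Loss rates for Lévy processes with two reflecting barriers, *Math. Oper. Res.* 32 (2007).
10. P. R. Jelenković, Subexponential loss rates in a GI/GI/1 queue with applications, *Queueing Systems* 33 (1999).
11. L. N. Andersen, Subexponential loss rate asymptotics for Lévy processes, *Math. Methods Oper. Res.* 73 (2011).
12. D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, *Ann. Probab.* 4 (1976).
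13. P. Erdős, W. Feller and H. Pollard, A property of power series with positive coefficients, *Bull. Amer. Math. Soc.* 55 (1949).
14. M. F. Neuts, *Matrix-Geometric Solutions in Stochastic Models*, Johns Hopkins University Press, 1981.
15. G. Choquet and J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *C. R. Acad. Sci. Paris* 250 (1960); J. Deny, same title, *Séminaire Brelot–Choquet–Deny* 4 (1959/60).
16. Q.-L. Li and Y. Q. Zhao, Light-tailed asymptotics of stationary probability vectors of Markov chains of GI/G/1 type, *Adv. Appl. Probab.* 37 (2005).
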